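\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf The minimal number of flavor invariants that determine the leptonic sector with massive Majorana neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
The twelve physical parameters of three charged leptons and three Majorana neutrinos are known to be functions of 34 basic flavor invariants. We find how many invariants are really needed to determine them. First, if the charged-lepton masses are distinct and the neutrino mass matrix is arbitrary, the number is exactly 16. We construct 16 polynomial invariants that suffice, and prove that no 15 continuous invariants do. The obstruction comes from the six lepton-number symmetries of the types $L_\mu-L_\tau$ and $L_e-L_\mu-L_\tau$. Second, if the neutrino masses are also distinct and nonzero, the number is exactly 14, and it is attained by 14 single traces.
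\end{abstract}

\vspace{0.3cm}

\framebox{\bf 1} --- We first fix the framework and state the results. Three generations of charged leptons and Majorana neutrinos are described by
\begin{equation}
{\cal L} = -\overline{l_{\rm L}} M_l l_{\rm R} - \frac{1}{2}\overline{\nu_{\rm L}} M_\nu \nu_{\rm L}^{\rm C} + \frac{g}{\sqrt2}\,\overline{l_{\rm L}}\gamma^\mu \nu_{\rm L} W^-_\mu + {\rm h.c.}\;,
\end{equation}
with $M_\nu$ complex and symmetric. Put $H_l\equiv M_lM_l^\dagger$, $H_\nu\equiv M_\nu M_\nu^\dagger$ and $G_{l\nu}\equiv M_\nu H_l^*M_\nu^\dagger$. Once the rotations of $l_{\rm R}$ are divided out, a change of flavor basis acts as
\begin{equation}
H_l\to UH_lU^\dagger\;,\qquad M_\nu\to UM_\nu U^{\rm T}\;,\qquad U\in{\rm U}(3)\;.
\end{equation}
The orbits form the 12-dimensional space of physical parameters, and flavor invariants are functions on this space. We always count real functions, so a complex invariant counts twice. A set of invariants is \emph{complete} on a domain if it distinguishes any two orbits in that domain. Equivalently, every physical observable is a function of that set there.

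The Hilbert series of the ring of polynomial invariants was computed in Ref.~\cite{JM}. Wang, Yu and Zhou~\cite{WYZ} found 34 basic invariants that generate the ring, and they stressed in Ref.~\cite{Reply} that the observables are functions, in general not polynomial, of these generators. Thus the 34 invariants are complete. However, a complete set need not generate the ring. For a $d$-dimensional orbit space, $2d+1$ generic linear combinations of the generators are already complete~\cite{Dufresne,DG}, while at least $d$ invariants are necessary~\cite{HQ}. To our knowledge, the resulting range from 12 to 25 has not been narrowed for the leptonic sector. The sharper lower bounds of Ref.~\cite{DJ} concern finite groups over algebraically closed fields, and Refs.~\cite{BLR,YZ} address the different question of testing CP conservation. We shall prove the following two theorems.
\begin{itemize}
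\item {\bf Theorem 1.} \emph{On the domain where the charged-lepton masses are distinct and $M_\nu$ is arbitrary, there is a complete set of 16 polynomial flavor invariants, and there is no complete set of 15 continuous ones. If the three distinct charged-lepton masses are held fixed, the minimal number is 13.}

\item {\bf Theorem 2.} \emph{On the domain where the charged-lepton masses are distinct and the neutrino masses are distinct and nonzero, the 14 invariants in Eq.~(\ref{eq:14}) are complete, and there is no complete set of 13 continuous ones.}
\end{itemize}
Theorem 1 is proved in parts 2 and 3, and Theorem 2 in part 4.

\vspace{0.3cm}

\framebox{\bf 2} --- We now construct the 16 invariants. Take the basis $H_l={\rm Diag}\{h_1,h_2,h_3\}$ with distinct $h_i\geq0$, and write $M\equiv M_\nu$. The remaining freedom is the rephasing $M_{ij}\to t_it_jM_{ij}$ with $|t_i|=1$. In sums over $k$, and in quantities labeled by $k$, the triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. With $a_k\equiv M_{kk}$ and $b_k\equiv M_{ij}$, the monomials
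\begin{equation}
x_k\equiv a_ia_jb_k^{*2}\;,\qquad y_k\equiv a_kb_kb_i^*b_j^*\;,\qquad u_k\equiv a_ia_j^*b_i^2b_j^{*2}
\end{equation}
are rephasing invariant. Such monomials are familiar from studies of CP violation~\cite{SS,FS}. Define
\begin{equation}
\sigma\equiv h_1+h_2+h_3\;,\qquad \zeta_k\equiv\frac{h_k}{\sigma}+\ii\,\frac{h_k^2}{\sigma^2}\;,\qquad \lambda_k\equiv\zeta_k-\frac{\zeta_1+\zeta_2+\zeta_3}{3}\;.
\end{equation}
The $\zeta_k$ are distinct points of a parabola, so they are not collinear. Therefore
\begin{equation}
\lambda_1+\lambda_2+\lambda_3=0\;,\quad\mbox{and any two $\lambda_k$ are linearly independent over $\R$.}
\label{eq:lambda}
\end{equation}
With $R\equiv\Tr H_\nu=\sum_k(|a_k|^2+2|b_k|^2)$, the key combinations are
\begin{equation}
F_k\equiv|b_ib_j|^2y_k+R^2\lambda_kx_k^*\;.
\end{equation}
Our invariants are, for $n=0,1,2$,
\begin{equation}
\begin{gathered}
\Tr H_l^{n+1}\;,\qquad {\cal A}_n\equiv\sum_kh_k^n\left(|a_k|^2-|b_k|^2\right)\;,\qquad {\cal B}\equiv\sum_k\lambda_k|b_k|^2\;,\\
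{\cal C}_n\equiv\sum_kh_k^nF_k\;,\qquad {\cal E}\equiv\sum_k\left({\rm Re}\,u_k+\ii\,\frac{h_i-h_j}{\sigma}\,{\rm Im}\,u_k\right)\;.
\end{gathered}
\label{eq:16}
\end{equation}
Since ${\cal B}$, ${\cal C}_n$ and ${\cal E}$ are complex, these are $3+3+2+6+2=16$ real functions. The three traces fix the $h_i$. We check that the other 13 can be made polynomial, and that they fix $M$ up to rephasing.
\begin{itemize}
\item \emph{Polynomial form.} We use projectors on the charged-lepton states, as was done in an approximate form in Ref.~\cite{EF}. Let $P_p\equiv\prod_{q\neq p}(H_l-h_q)/(h_p-h_q)$ and $[pq]\equiv P_pM_\nu P_q^{\rm T}M_\nu^\dagger$. In an arbitrary flavor basis,
\begin{equation}
\begin{gathered}
|M_{pq}|^2=\Tr[pq]\;,\qquad x_k=\Tr\big([ii][jj]\big)\;,\\
y_k=\Tr\big([kk][ij]\big)\;,\qquad u_k=\Tr\big([ii][kj][jk]\big)\;.
\end{gathered}
\end{equation}
Let $\Delta\equiv\prod_{p<q}(h_p-h_q)^2$. Each term of ${\cal A}_n$, ${\cal B}$, ${\cal C}_n$ and ${\cal E}$ contains at most eight projectors. After multiplication by $\sigma^2\Delta^8$, these quantities are thus polynomials in the $h_p$ and in the entries of $H_l$, $M_\nu$ and their conjugates. Their values do not depend on the labeling of the flavors, because an odd permutation reverses the signs of both $h_i-h_j$ and ${\rm Im}\,u_k$. We may therefore average over permutations of the $h_p$, and express the resulting symmetric polynomials through $\Tr H_l^{n+1}$. This gives polynomial flavor invariants. The factor $\sigma^2\Delta^8$ is nonzero and is known from the three traces, so it can be ignored below.

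\item \emph{The moduli.} Suppose that $M$ and $M'$ give the same values in Eq.~(\ref{eq:16}). The Vandermonde matrix $(h_k^n)$ is invertible, so they have the same $|a_k|^2-|b_k|^2$ and the same $F_k$. By Eq.~(\ref{eq:lambda}), ${\cal B}$ fixes the three $|b_k|^2$ up to a common additive constant. Hence the six squared moduli of $M$ and $M'$ differ by one common shift.

Now $x_ky_k=|b_k|^2\,a_1a_2a_3b_1^*b_2^*b_3^*$, so the interference term in $|F_k|^2$ is
\[
2R^2|b_1b_2b_3|^2\,{\rm Re}\left(\lambda_k^*\,a_1a_2a_3b_1^*b_2^*b_3^*\right)\;.
\]
These three terms add up to zero by Eq.~(\ref{eq:lambda}), which leaves
\begin{equation}
\sum_k|F_k|^2=\sum_k\left(|b_ib_j|^4\,|a_kb_1b_2b_3|^2+R^4|\lambda_k|^2\,|a_ia_j|^2\,|b_k|^4\right)\;.
\end{equation}
The right-hand side is a nonconstant polynomial in the six squared moduli with nonnegative coefficients. It increases strictly under a common positive shift. So the shift vanishes, and $M$ and $M'$ have the same moduli.

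\item \emph{The phases when $b_1b_2b_3\neq0$.} Rephase both matrices so that all $b_k>0$. Then
\begin{equation}
F_k=\alpha_ka_k+\beta_k\lambda_ka_i^*a_j^*\;,
\label{eq:F}
\end{equation}
where $\alpha_k,\beta_k>0$ are the same for $M$ and $M'$. Write $a_k=\rho_ke^{\ii(\psi_k+\delta_k)}$ and $a_k'=\rho_ke^{\ii(\psi_k-\delta_k)}$, and put $\Psi\equiv\psi_1+\psi_2+\psi_3$. The equality $F_k=F_k'$ becomes
\begin{equation}
\alpha_k\rho_k\sin\delta_k\;e^{\ii\Psi}=\beta_k\rho_i\rho_j\sin(\delta_i+\delta_j)\;\lambda_k\;.
\end{equation}
By Eq.~(\ref{eq:lambda}), $e^{\ii\Psi}$ is a real multiple of at most one $\lambda_k$. For at least two values of $k$ both sides must therefore vanish, which means $a_k=a_k'$. Eq.~(\ref{eq:F}) for the third value of $k$ gives the remaining equality.

\item \emph{The phases when $b_1b_2b_3=0$.} Here all $y_k$ vanish, so the $F_k$ determine the $x_k$ (the case $M=0$ is trivial). Up to relabeling there are three cases.

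(i) Let $b_3=0$ and $b_1b_2\neq0$, and make $b_1,b_2>0$. The residual rephasing $(t,t,t^{-1})$ multiplies $a_1,a_2$ by $t^2$ and $a_3$ by $t^{-2}$. If $a_3\neq0$, make it positive. Then $x_1$ and $x_2$ fix $a_2$ and $a_1$. If $a_3=0$, then $u_1=u_2=0$, so ${\cal E}$ fixes $u_3$ and hence $a_1a_2^*$. With the moduli, this fixes $(a_1,a_2)$ up to the residual phase.

(ii) Let only $b_3$ be nonzero, and make it positive. The residual rephasing is $(t,t^{-1},t')$. The phase of $a_3$ is removed by $t'$, and $x_3$ fixes $a_1a_2$. With the moduli, this fixes $(a_1,a_2)$ up to the action of $t$.

(iii) If all $b_k$ vanish, every phase can be removed.
\end{itemize}
In all cases $M'$ is a rephasing of $M$. This proves the upper bounds in Theorem 1.

\vspace{0.3cm}

\framebox{\bf 3} --- Next we show that 15 invariants cannot be complete. Let $\T\equiv{\rm U}(1)^3/\{\pm1\}$ be the effective rephasing group, and put
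\begin{equation}
X\equiv\{0<h_1<h_2<h_3\}\times\left(\C^6/\T\right)\;.
\end{equation}
A complete set of 15 continuous invariants would give a continuous injection $X\to\R^{15}$. So would 12 continuous invariants that are complete for fixed charged-lepton masses, since they inject $\C^6/\T$ into $\R^{12}$. We exclude such an injection by studying the complement of its image. The use of Steenrod operations and cup products in a complement goes back to Thom~\cite{Thom} and Massey~\cite{Massey}. The additional step here is to compare six different singular points.

We use \v{C}ech cohomology with coefficients in a field, and denote compact supports by $H_c$. Classes on an open subset are extended by zero without change of notation. The standard facts that we need can be found in Refs.~\cite{Bredon,SE}.
\begin{itemize}
\item \emph{Alexander duality.} Let $f$ be a continuous injection of a locally compact metric space into $\R^n$, and let $K$ be a compact neighborhood of a point $p$. Choose an open ball $B$ around $f(p)$ that misses $f(\partial K)$. Then $Y\equiv K\cap f^{-1}(B)$ is an open neighborhood of $p$, and $f$ identifies it with a closed subset of $B$. Put $\Omega\equiv B\setminus Y$, let $\delta:H_c^k(Y)\to H_c^{k+1}(\Omega)$ be the coboundary, and define
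\begin{equation}
\langle w,\xi\rangle\equiv\int_\Omega w\cup\delta\xi\;,\qquad w\in H^{n-1-k}(\Omega)\;,\quad \xi\in H_c^k(Y)\;.
\end{equation}
Since $H_c^k(B)=0$ for $k\neq n$, the map $\delta$ is injective for $k\leq n-1$ and bijective for $k\leq n-2$. Poincar\'e duality on $\Omega$ then gives:

(D) \emph{For $k\leq n-1$, every linear functional on $H_c^k(Y)$ equals $\langle w,\cdot\,\rangle$ for some $w$. For $k\leq n-2$, this $w$ is unique.}

The pairing is compatible with passing to a smaller ball $B'\subset B$, with $w$ restricted and $\xi$ extended by zero.

With coefficients in $\F_3$, let ${\cal P}$ be the first Steenrod power. It raises degrees by four, commutes with $\delta$, is a derivation of the cup product, and satisfies ${\cal P}w=w^3$ if $\deg w=2$. The functional $\int_\Omega{\cal P}(\cdot)$ vanishes, because it factors through $H_c^{n-4}(B)=0$. Applying it to $w\cup\delta\xi$, we obtain
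\begin{equation}
\langle{\cal P}w,\xi\rangle=-\langle w,{\cal P}\xi\rangle\qquad(\deg w+\deg\xi=n-5)\;.
\label{eq:P}
\end{equation}
In the rest of this part the coefficients are $\F_3$.

\item \emph{The orbit space near $M=0$.} The group $\T$ acts freely if at most one of the six entries of $M$ vanishes. Hence the non-free set in $\C^6$ is a union of coordinate subspaces of real codimension at least four. Any four of the six charge vectors of the entries span $\R^3$, so a coordinate subspace $\C^4$ has a quotient of dimension $8-3=5$. The non-free part of $X$ is thus a closed semialgebraic set of dimension at most $3+5=8$. For every open $O\subset X$, with free part $O^{\rm f}$, it follows that
\begin{equation}
H_c^k(O)\cong H_c^k(O^{\rm f})\qquad(k\geq10)\;.
\end{equation}
The complement of finitely many subspaces of codimension at least four is 2-connected. By the homotopy sequence of the principal $\T$-bundle and the Hurewicz theorem, the 12-manifold $X^{\rm f}$ is simply connected, and
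\begin{equation}
H_2(X^{\rm f};\Z)\cong\pi_1(\T)=\Z^3+\Z\left(\tfrac12,\tfrac12,\tfrac12\right)\;.
\end{equation}
Fix an orientation of $X^{\rm f}$. It gives an integral $\int:H_c^{12}(O)\to\F_3$ and an isomorphism $H_c^{10}(O)\cong H_2(O^{\rm f};\F_3)$, both compatible with inclusions of open sets. The same argument applies to any neighborhood $X_0$ of a point with $M=0$ that is the image of a ball in $h$ times a ball in $M$. Therefore
\begin{equation}
H_c^{10}(X_0)\cong\pi_1(\T)\otimes\F_3=\F_3^3\;.
\label{eq:H10}
\end{equation}

\item \emph{Six symmetric textures.} Consider
\begin{equation}
\begin{pmatrix}0&\times&0\\ \times&0&0\\0&0&\times\end{pmatrix},\quad\eta=(1,-1,0)\;;\qquad
\begin{pmatrix}0&0&\times\\0&0&\times\\ \times&\times&0\end{pmatrix},\quad\eta=\tfrac12(1,1,-1)\;,
\label{eq:textures}
\end{equation}
and their flavor permutations, where $\times$ is a nonzero entry. These six textures conserve the lepton numbers $L_e-L_\mu$, $L_e+L_\mu-L_\tau$ and their permutations. In each case the stabilizer in $\T$ is the circle generated by $\eta\in\pi_1(\T)$. It acts on the four vanishing entries with charges $(2,-2,1,-1)$ in the first case and $(1,1,1,-1)$ in the second.

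Choose a point $p_\eta\in X_0$ with each texture. Making the two nonzero entries positive, we see that $p_\eta$ has arbitrarily small neighborhoods
\begin{equation}
N\cong\R^5\times\left(D/{\rm U}(1)\right)=\R^5\times(\mbox{open cone over }Z)\;,
\end{equation}
where $D$ is a ball in $\C^4$ and $Z=S^7/{\rm U}(1)$. We call them standard neighborhoods. After conjugating the coordinates of negative charge, $Z$ is either the weighted projective space $\mathbb{P}(1,1,2,2)=\C{\rm P}^3/(\Z_2\times\Z_2)$ or $\C{\rm P}^3$ itself. The group $\Z_2\times\Z_2$ has order prime to three and acts trivially on cohomology. By the transfer, $H^*(Z)=\F_3[z]/(z^4)$ with $\deg z=2$ in both cases. We draw two conclusions.

(a) \emph{There is a class $\xi\in H_c^8(N)$ with $\int{\cal P}\xi\neq0$.} Indeed, the suspension isomorphism $H_c^k(N)\cong\widetilde H^{k-6}(Z)$ commutes with ${\cal P}$, and ${\cal P}z=z^3\neq0$. The integral is injective on $H_c^{12}(N)$ because $N^{\rm f}$ is connected.

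(b) \emph{The image of $H_c^{10}(N)$ in Eq.~(\ref{eq:H10}) is spanned by $\eta$.} Indeed, the free part of $D$ is the complement of a subspace of codimension four or eight, so it is 2-connected. Hence $H_2(N^{\rm f};\Z)\cong\pi_1({\rm U}(1))$. By naturality of the homotopy sequence, the map to $H_2(X_0^{\rm f};\Z)\cong\pi_1(\T)$ is induced by the inclusion of the stabilizer.

\item \emph{Every linear functional $\ell$ on $\F_3^3$ vanishes on one of the six vectors $\eta$.} Write $\ell=(\ell_1,\ell_2,\ell_3)$. If $\ell$ vanishes on no permutation of $(1,-1,0)$, its three components are distinct. Up to relabeling, $\ell=(1,-1,0)$, and then $\ell$ vanishes on $\frac12(1,1,-1)$. In the language of finite geometry, the six lepton numbers form a blocking set in the projective plane over $\F_3$.

\item \emph{The contradiction.} Suppose that $X$ injects continuously into $\R^{15}$. Construct $B$, $Y$ and $\Omega$ around a point with $M=0$, and choose $X_0\subset Y$. By (D) there is a class $w\in H^2(\Omega)$ with
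\begin{equation}
\langle w,\xi\rangle=\int\xi\qquad\mbox{for all }\xi\in H_c^{12}(Y)\;.
\end{equation}
Its square defines a linear functional $\ell\equiv\langle w^2,\cdot\,\rangle$ on $H_c^{10}(X_0)=\F_3^3$. Pick one of the six vectors with $\ell(\eta)=0$, and a standard neighborhood $N\subset X_0$ of $p_\eta$. Take a ball $B'\subset B$ around $p_\eta$ so small that $Y'\equiv Y\cap B'\subset N$.

By (b), $w^2$ pairs to zero with all of $H_c^{10}(Y')$. By the uniqueness in (D), $w^2$ vanishes on $B'\setminus Y'$, and so does ${\cal P}w=w^3$. Now take a smaller standard neighborhood of $p_\eta$ inside $Y'$, and the class $\xi$ supplied by (a). Eq.~(\ref{eq:P}) gives
\begin{equation}
0=\langle{\cal P}w,\xi\rangle=-\langle w,{\cal P}\xi\rangle=-\int{\cal P}\xi\neq0\;.
\end{equation}
\end{itemize}
This contradiction completes the proof of Theorem 1. The proof uses only an arbitrarily small neighborhood of $M_\nu=0$, so an upper bound on the neutrino masses does not lower the number 16.

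\vspace{0.3cm}

\framebox{\bf 4} --- Each texture in Eq.~(\ref{eq:textures}) has two equal neutrino masses. If the neutrino masses $m_i$ are distinct and nonzero, two invariants can be saved. Define $K_{pq}\equiv\Tr\left(H_lH_\nu^pG_{l\nu}H_\nu^q\right)$, and consider, for $n=0,1,2$,
\begin{equation}
\begin{gathered}
\Tr H_\nu^{n+1}\;,\qquad\Tr\left(H_lH_\nu^n\right)\;,\qquad{\rm Re}\,K_{n0}\;,\qquad{\rm Im}\,K_{10}\;,\qquad{\rm Im}\,K_{20}\;,\qquad{\rm Im}\,K_{21}\;,\\
\Tr H_l^3\;,\qquad{\rm Im}\,\Tr\left(H_l^2H_\nu^2H_lH_\nu\right)\;.
\end{gathered}
\label{eq:14}
\end{equation}
The three ${\rm Im}\,K_{pq}$ were introduced in Ref.~\cite{BLR}, and the last invariant is that of Jarlskog~\cite{Jarlskog}. These four were combined in Ref.~\cite{YZ} to test CP conservation, by a linear inversion like the one below.
\begin{itemize}
\item \emph{Fourteen are sufficient.} Take the basis $M_\nu={\rm Diag}\{m_1,m_2,m_3\}$, in which only the sign changes $U={\rm Diag}\{\pm1,\pm1,\pm1\}$ remain. Write $H\equiv H_l$ and $\mu_i\equiv m_i^2$. The first six invariants fix the $m_i$ and the $H_{ii}$. Direct multiplication gives $K_{pq}=\sum_{r,s}m_rm_s\,\mu_s^p\mu_r^q\,H_{rs}^2$. With $v_k\equiv m_im_jH_{ij}^2$, the part of $K_{pq}$ that is not yet known is
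\begin{equation}
\sum_k\left[\left(\mu_j^p\mu_i^q+\mu_i^p\mu_j^q\right){\rm Re}\,v_k+\ii\left(\mu_j^p\mu_i^q-\mu_i^p\mu_j^q\right){\rm Im}\,v_k\right]\;.
\end{equation}
The three real parts in Eq.~(\ref{eq:14}) weight ${\rm Re}\,v_k$ by $2$, $\mu_i+\mu_j$ and $\mu_i^2+\mu_j^2$. The three imaginary parts weight $(\mu_j-\mu_i)\,{\rm Im}\,v_k$ by $1$, $\mu_i+\mu_j$ and $\mu_i\mu_j$. In both cases the weights are polynomials in $\mu_k$ of degrees exactly 0, 1 and 2, with coefficients independent of $k$. Both systems are therefore invertible, and all $H_{ij}^2$ are determined.

The last two invariants then fix $\Pi\equiv H_{12}H_{23}H_{31}$, because
\begin{equation}
\begin{gathered}
\Tr H_l^3=\sum_rH_{rr}^3+3\sum_{r\neq s}H_{rr}|H_{rs}|^2+6\,{\rm Re}\,\Pi\;,\\
{\rm Im}\,\Tr\left(H_l^2H_\nu^2H_lH_\nu\right)=(\mu_1-\mu_2)(\mu_2-\mu_3)(\mu_1-\mu_3)\,{\rm Im}\,\Pi\;.
\end{gathered}
\end{equation}
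The three squares and $\Pi$ determine $(H_{12},H_{23},H_{31})$ up to an even number of sign changes, also when some entry is zero. This is exactly the residual freedom of the basis.

\item \emph{Thirteen are not sufficient.} Take a point with $H_{13}=H_{23}=0$ and $H_{12}\neq0$, where $H$ is positive definite with distinct eigenvalues. It has arbitrarily small neighborhoods
\begin{equation}
N\cong\R^8\times\left(\C^2/\{\pm1\}\right)=\R^8\times(\mbox{open cone over }\R{\rm P}^3)\;.
\end{equation}
Here $\R^8$ accounts for $m_i$, $H_{ii}$ and $H_{12}$, and $\C^2$ for $(H_{13},H_{23})$. Let $S$ be the 8-dimensional singular set $H_{13}=H_{23}=0$, so that $N\setminus S\cong\R^9\times\R{\rm P}^3$. We adapt the classical proof that $\R{\rm P}^3$ does not embed in $S^4$, a fact due to Hantzsche~\cite{Hantzsche}. The coefficients are now $\F_2$.

Suppose that one such neighborhood injects continuously into $\R^{13}$. Construct $B$, $Y$ and $\Omega$ as in part 3, and put $Y^\circ\equiv Y\setminus S$. By (D), the integral on $H_c^{12}(Y)\cong H_c^{12}(Y^\circ)$ is represented by a class in $H^0(\Omega)$. This class is the indicator function of an open and closed subset $\Omega_0\subset\Omega$. Let $\Omega_1\equiv\Omega\setminus\Omega_0$. Exactness gives $\int_\Omega\delta\xi=0$, and therefore
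\begin{equation}
\int_{\Omega_0}\delta\xi=\int_{\Omega_1}\delta\xi=\int\xi\qquad\mbox{for all }\xi\in H_c^{12}(Y)\;.
\label{eq:sides}
\end{equation}

The sets $W_0\equiv\Omega_0\cup Y^\circ$ and $W_1\equiv\Omega_1\cup Y^\circ$ form a closed cover of $W\equiv B\setminus(Y\cap S)$, with intersection $Y^\circ$. By (D) applied to $Y\cap S$, the group $H^2(W)$ is dual to $H_c^{10}(Y\cap S)=0$. The Mayer--Vietoris sequence then shows that $H^1(W_0)\oplus H^1(W_1)\to H^1(Y^\circ)$ is onto.

Choose a neighborhood $N\subset Y$ of the above form. The generator of $H^1(N\setminus S)=\F_2$ extends to $Y^\circ$, as the class of the double cover $\C^2\setminus\{0\}\to(\C^2\setminus\{0\})/\{\pm1\}$. It is therefore the restriction of a class on $W_0$ or on $W_1$. By the symmetry of Eq.~(\ref{eq:sides}), we may assume that it comes from $z\in H^1(W_0)$.

Let $\alpha$ generate $H_c^9(N\setminus S)\cong H^0(\R{\rm P}^3)$. The cube of the generator of $H^1(\R{\rm P}^3)$ is nonzero, so $\int z^3\cup\alpha=1$. Let $\delta_0:H_c^k(Y^\circ)\to H_c^{k+1}(\Omega_0)$ be the coboundary of the pair $(W_0,Y^\circ)$. It is linear over $H^*(W_0)$. By naturality, it equals extension by zero to $Y$, followed by $\delta$ and restriction to $\Omega_0$. But $\alpha$ already becomes zero in $H_c^9(N)\cong\widetilde H^0(\R{\rm P}^3)=0$, so $\delta_0\alpha=0$. Eq.~(\ref{eq:sides}) now gives the contradiction
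\begin{equation}
1=\int z^3\cup\alpha=\int_{\Omega_0}\delta_0\left(z^3\cup\alpha\right)=\int_{\Omega_0}z^3\cup\delta_0\alpha=0\;.
\end{equation}
\end{itemize}
This completes the proof of Theorem 2.

\vspace{0.3cm}

\framebox{\bf 5} --- In summary, for distinct charged-lepton masses the 34 basic invariants of Ref.~\cite{WYZ} can be replaced by 16 polynomial invariants without losing any physical information, and by 14 if the neutrino masses are distinct and nonzero. Both numbers are optimal, even among continuous invariants. They exceed the number of parameters because a complete set must also cover the points of enhanced symmetry. On smaller domains fewer invariants may suffice. For example, where $b_1b_2b_3\neq0$, the twelve real numbers contained in $h_k$, $|b_k|^2$ and $y_k$ already fix the orbit. The lower bound of 16 holds a fortiori if degenerate charged-lepton masses are admitted, but we have not determined whether it is attained in that case.

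\end{document}
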